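# Block Edit Errors at the Singleton Bound: Deterministic Document Exchange and Binary Codes with Optimal Leading Constant

Claude

*Autonomous unpublished manuscript*

## Abstract

We study deterministic document exchange and binary error correcting codes against an adversary who moves, inserts and deletes whole blocks. For $k$ such operations, with $t$ bits inserted or deleted in total, Cheng, Jin, Li and Wu showed that the optimal sketch size and redundancy are $\Theta(k\log n+t)$. Their explicit constructions exceed this by unbounded factors, and they asked for optimal ones.

We give such constructions whenever $k\log n+t\ge n/2^{\log^{1/5}n}$, a range that contains all constant error rates. When errors are counted by cuts, we also obtain the optimal leading constant. If the adversary may cut the string at $k$ places, reorder the pieces, and insert or delete $t$ bits, then our sketch size and redundancy are $(1+o(1))(2k\log n+t)$. We prove that no protocol or code does better, whatever its running time. In particular, the binary capacity for $\alpha n/\log n$ cuts and $\beta n$ inserted or deleted bits is $1-2\alpha-\beta$, and it is achieved in polynomial time.

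These results follow from a theorem about arbitrary strings. Without knowing $y$, Alice can send a deterministic sketch of $x$ that is essentially no longer than a Lempel–Ziv description of $x$ given $y$ together with one of $y$ given $x$.

## 1 Introduction

Files are often edited by moving long passages, and stored or transmitted data is often broken up and put back together in the wrong order. Two basic problems model the repair of such damage.

- *Document exchange.* Alice has a string $x\in\{0,1\}^n$, and Bob has a corrupted version $y$ that Alice does not know. She sends a single sketch, from which he must recover $x$.
- *Error correcting codes.* Alice encodes an $n$-bit message, an adversary corrupts the codeword, and Bob must recover the message.

The aim is to minimize the sketch size and the redundancy. We call a construction *explicit* if both parties run in deterministic polynomial time.

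**Document exchange.** Orlitsky [19] obtained short sketches by graph coloring, in exponential time. For $k$ ordinary edits, Cheng, Jin, Li and Wu [2] and Haeupler [10] gave explicit protocols with sketch size $O(k\log^2(n/k))$. The protocols of Irmak, Mihaylov and Suel [13] and of Jowhari [14] also tolerate block moves, but they are randomized and lose further logarithmic factors.

**Error correcting codes.** Schulman and Zuckerman [21] constructed binary codes of constant rate for $\Omega(n)$ edits and $\Omega(n/\log n)$ block transpositions. Haeupler and Shahrasbi [11] approached the Singleton bound for insertions and deletions over large alphabets. For a fixed number $k$ of ordinary binary edits, explicit codes now reach redundancy $(2+o(1))k\log n$ [1].

**Model of the adversary.** We use three ways to measure the damage.

1. *$(k,t)$ block edit errors* [3] are a sequence of at most $k$ block insertions, block deletions and block transpositions, with at most $t$ bits inserted or deleted in total. A transposition moves a substring of any length.

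2. A string $y$ is a *$(k,t)$ rearrangement* of $x$ if each of the two strings can be cut into at most $k+1$ blocks so that the following holds. After discarding blocks of total length at most $t$, counted over both strings, the same multiset of blocks remains on each side. Bob is not told where the cuts are.

3. A *parse* of $u$ relative to $v$ splits $u$ into phrases. A phrase is either a *copy*, which is a substring of $v$ and costs $\log n$, or a *literal*, which is arbitrary and costs its length. Let $Z(u\mid v)$ be the least cost of a parse, and put
$$\Delta(x,y)=Z(x\mid y)+Z(y\mid x).$$

The third measure follows the cross parsing of Ziv and Merhav [26] and the LZ distance of Cormode et al. [7]. It covers the first two (Lemma 2.1), and it also allows a block to be copied many times.

**Related previous work on block transpositions.** For $(k,t)$ block edit errors, Cheng, Jin, Li and Wu [3] gave an explicit protocol with sketch size
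$$O\Big((k\log n+t)\log^2\frac{n}{k\log n+t}\Big).$$
They also gave explicit codes with this redundancy, and with redundancy $O(k\log n\log\log\log n+t)$. To our knowledge, these are the best published bounds in the range we consider.

Later work has mainly treated codes whose decoder receives the fragments separately. Wang, Sima and Raviv [24] introduced break-resilient codes for $k$ adversarial breaks. Wang [23] obtained redundancy $O(k\log n)$ for $k\le n^{1-\Omega(1)}$, using a fingerprint that rejects wrong assemblies. For random breaks, Liu and Raviv [17] and Xu and Wang [25] achieve the capacity of the torn-paper channel. In these works the encoder chooses the string that is broken. Document exchange must handle every string, including highly repetitive ones.

### 1.1 Our results

**Theorem 1.1.** Let $n/2^{\log^{1/5}n}\le r\le n$. There is an explicit document exchange protocol with sketch size $(1+o(1))r$ in which Bob recovers $x\in\{0,1\}^n$ from every $y$ with $\Delta(x,y)\le r$.

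**Theorem 1.2.** Let $n/2^{\log^{1/5}n}\le r=O(n)$. There is an explicit binary code with message length $n$ and codeword length $n+(1+o(1))r$ that decodes a codeword $c$ from every $c'$ with $\Delta(c,c')\le r$.

Both $o(1)$ terms are $O(\log^{-1/50}n)$. Together with a Singleton-type bound (Theorem A.1), the theorems give the following.

**Corollary 1.3.** Let $k\ge1$ and $n/2^{\log^{1/5}n}\le 2k\log n+t\le n$. For $(k,t)$ rearrangements, the optimal deterministic sketch size and the optimal redundancy are both
$$(1+o(1))(2k\log n+t),$$
and both are attained explicitly. For constants $\alpha>0$ and $\beta\ge0$ with $2\alpha+\beta<1$, the best asymptotic rate of binary codes of length $n$ for $(\alpha n/\log n,\beta n)$ rearrangements is $1-2\alpha-\beta$. Explicit codes attain it.

**Corollary 1.4.** In the same range of $k$ and $t$, there are explicit protocols and codes for $(k,t)$ block edit errors with sketch size and redundancy $(1+o(1))(6k\log n+t)$. This is optimal up to a factor $3+o(1)$.

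Corollary 1.4 answers the open question of [3] in this range. For example, when $k\log n+t=\gamma n$, the sketch shrinks from $O(\gamma\log^2(1/\gamma))\,n$ bits to at most $(6\gamma+o(1))n$ bits.

### 1.2 Overview of our techniques

**Document exchange.** The protocols of [3, 13] work through block lengths one level at a time. Locating a moved block costs about $\log n$ bits. Alice does not know at which level Bob will need those bits, so she pays for them at every level. We instead collect the information for all levels in one array, protected by one code.

Alice first lists all short strings that are frequent in $x$, with their counts. She then parses $x$ into a locally consistent forest [4, 6, 18]. Each node that is expensive to describe becomes a *record*. The record is filed under the shortest infrequent string that precedes the node, called its *key*. Given the records, Bob can rebuild $x$ from left to right, since he always knows the current key. Filing data under its context also appears in [2, 3], where the string is first made pseudorandom so that contexts have a fixed length.

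For an arbitrary string, a cut can disturb keys for a long distance. The main observation is that the disturbed stretch is itself a frequent string. We describe a piece $v$ that follows a frequent context $u$ by its rank among the continuations of $u$. This takes about $\log(\mathrm{occ}(u)/\mathrm{occ}(uv))$ bits. Along the disturbed stretch these costs telescope to at most $\log(n+1)$, however they are distributed over the levels.

Correcting the array as a Hamming code would still lose a factor of two. So Bob first learns which addresses are occupied, which is cheap in our range. After that, a missing symbol and a spurious symbol each cost only one check symbol, like the half-errors of [11].

**Error correcting codes.** Appending a separately protected sketch, as in [3], loses a constant factor. We let the message and the check symbols share one error budget. To do so, we write the check symbols along trails in a de Bruijn graph, so that the preceding $\log n$ bits give the address of each symbol. Explicit addresses are then almost unnecessary. De Bruijn graphs have been used for storage before, for instance in [15].

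### 1.3 Discussions and open problems

We do not obtain optimal explicit constructions when $k\log n+t$ is smaller than $n/2^{\log^{1/5}n}$. A cut changes several records on each of about $\log(n/r)$ levels, and the cost of their addresses eventually dominates. When operations are counted instead of cuts, we determine the coefficient of $k\log n$ only to lie between $2$ and $6$.

**Organization of the paper.** Section 2 collects the tools. Section 3 gives the document exchange protocol, and Section 4 gives the codes. Appendix A proves the lower bound and the corollaries.

## 2 Preliminaries

### 2.1 Notations

Logarithms are binary, and $u[s,e)$ is the substring of $u$ on positions $s,\dots,e-1$. We assume that $n$ is large. Put
$$L=\log n,\qquad \lambda=\lceil L^{1/5}\rceil,\qquad W=2^{2\lambda},\qquad \varepsilon=L^{-1/21}.$$
Throughout, $n/2^{\lambda}\le r=O(n)$. Since $2^\lambda$ exceeds every fixed power of $L$, we have
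$$\mathrm{poly}(L)\cdot(n/W+W)=O(\varepsilon r).\tag{1}$$

### 2.2 Block edit errors

**Lemma 2.1.** If $y$ is a $(k,t)$ rearrangement of $x$, then $\Delta(x,y)\le(2k+2)L+t$. If $y$ arises from $x$ by $(k,t)$ block edit errors, then $\Delta(x,y)\le(6k+2)L+t$.

*Proof.* For a rearrangement, use the retained blocks as copies and the discarded blocks as literals.

For block edit errors, start with $x$ as a single copy. Each operation cuts the current string in at most three places, so it adds at most three copies. Inserted bits become literals. Hence $Z(y\mid x)$ is at most $(3k+1)L$ plus the number of inserted bits. Running the operations backwards bounds $Z(x\mid y)$ in the same way, with the deleted bits. ∎

We always merge adjacent literals. A parse of cost $O(r)$ then has $O(r/L)$ phrases. Also, $\Delta(x,y)=O(r)$ implies $|y|\le n^2$.

### 2.3 Hash functions

We use two standard families, each with $O(L)$-bit seeds, so that all seeds can be tried in polynomial time.

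- For $2^b\le n^2$, there is a family of maps from strings of length at most $n$ to $\{0,1\}^b$ under which two distinct strings collide with probability at most $2^{1-b}$. It is given by polynomial fingerprinting followed by pairwise independent hashing.
- There is a pairwise independent family of maps from a set of size at most $n$ to $\{0,1\}^b$, for $b\le L$.

### 2.4 Error correcting codes

Suppose a decoder receives *votes* for the coordinates of a codeword, where each vote proposes a symbol. A coordinate is *missing* if it gets no correct vote. The *defect* is the number of missing coordinates plus the number of wrong votes.

**Lemma 2.2.** There is an integer $\sigma=\Theta(\sqrt L)$ with the following property. Whenever $N+d\le nW^{11}$, there is an explicit systematic code over $\mathbb F_{2^\sigma}$ with $N$ message symbols and $d+\lceil n/W\rceil$ check symbols that can be decoded from any votes of defect at most $d$.

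*Proof.* We use these known facts [8, 12, 22]. Over $\mathbb F_{q^2}$, level $m$ of the Garcia–Stichtenoth tower has genus $g\le q^m$ and at least $q^m(q-1)$ evaluation points. Its one-point codes can be constructed in time polynomial in $q^{m+1}$. A code of designed distance $d+g+1$ has redundancy at most $d+2g$. The basic decoding algorithm, applied after puncturing the erasures, corrects $e$ errors and $s$ erasures if $2e+s\le d$.

Take $m+1=\lceil\sqrt L/2\rceil$, and let $q$ be the least power of two with $q^{m+1}\ge4nW^{11}$. Set $\sigma=2\log q$. There are at least $2nW^{11}$ points. Moreover $\log q\ge1.9\sqrt L$, so
$$g\le 4nW^{11}\,2^{m+1}/q\le n/(2W).$$
Pass to a subcode of dimension $N$ and put it in systematic form.

To decode, keep a coordinate if it has votes and they all agree, and erase it otherwise. An erroneous coordinate is missing and has a wrong vote. An erased coordinate is missing or has a wrong vote. So $2e+s$ is at most the defect. ∎

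We call $d$ the *tolerance* of the code.

### 2.5 Locally consistent parsing

We use the parsing of Mehlhorn, Sundar and Uhrig [18], stopped after $h=4\lambda$ levels. The nodes of level $0$ are the bits of the string. The *name* of a higher node encodes its level and the sequence of names of its children. It therefore determines the substring spanned by the node.

- On an odd level, every maximal run of equal names, possibly of length one, becomes a *run node*.
- On an even level, adjacent names in the input are distinct. The algorithm of Cole and Vishkin [4] properly colors the sequence with three colors, each color depending only on the $O(\log^*n)$ nearest names. A *block node* starts at the first element, and at every local maximum other than the first two elements and the last one. It has between $2$ and $6$ children, unless the whole sequence has a single element.

The same rule is used for all strings of length at most $n^2$. A string of length $n$ has at most $n/W$ nodes on level $h$. We identify a node with its interval of positions when no confusion arises.

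**Lemma 2.3.** Suppose the substring of $u$ on an interval $I$ also occurs in $v$. Then all but $O(h\log^*n)$ of the nodes of $u$ that meet $I$ lie inside $I$ and appear, with the same name, at the corresponding place in $v$.

*Proof.* On each level $j$ we keep a contiguous sequence of such common nodes. Let $e_j$ count the other level-$j$ nodes that meet $I$, so $e_0=0$.

On a run level, every run of the common sequence except the first and the last is common. Thus $e_j\le e_{j-1}+2$.

On a block level, block boundaries agree except within $O(\log^*n)$ elements of the ends of the common sequence. The nodes of level $j-1$ that meet $I$ and lack a common parent form at most two contiguous groups, of total size $e_{j-1}+O(\log^*n)$. A group of $s$ nodes has at most $s/2+2$ parents. Thus $e_j\le e_{j-1}/2+O(\log^*n)$.

It follows that $e_j=O(\log^*n)$ on every level. ∎

## 3 Deterministic document exchange protocol

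Fix Alice's string $x$. Put
$$\theta=W^3,\qquad G=W^5,\qquad w=\lceil L^{3/4}\rceil.$$
We will use
$$\sigma h/w=O(\varepsilon),\qquad hw\log^*n=O(\varepsilon L).\tag{2}$$

### 3.1 Costs and records

**Definition 3.1 (Frequent strings).** Let $\mathrm{occ}(z)$ be the number of occurrences of $z$ in $x$, with value $n+1$ for the empty string. A string $z$ is *frequent* if $|z|\le W$ and $\mathrm{occ}(z)\ge\theta$. Let $\mathcal F$ be the list of frequent strings with their counts.

Substrings of frequent strings are frequent. There are at most $(n+1)/\theta$ frequent strings of each length, so $\mathcal F$ takes $O(n/W)$ bits. The following definitions apply to any string $u$, always with this same list.

**Definition 3.2 (Cost).** The *cost* of an interval $[s,e)$ of $u$ is the minimum of $e-s$ and the numbers
$$\log\frac{\mathrm{occ}(u[p,s))}{\mathrm{occ}(u[p,e))}\qquad\text{for all }p\le s\text{ such that }u[p,e)\text{ is frequent.}$$
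The interval is *light* if its cost is at most $w$, and *heavy* otherwise.

**Lemma 3.3.**

(a) A light interval $[s,e)$ has a self-delimiting *code*, of length at most its cost plus $O(\lambda)$. From this code, $\mathcal F$ and $u[1,s)$, one can compute $u[s,e)$.

(b) Subintervals of light intervals are light. Consequently, the light nodes that have heavy parents are pairwise disjoint.

(c) If $u[p,f)$ is frequent, then disjoint subintervals of $[p,f)$ have total cost at most $\log(n+1)$.

*Proof.* (a) A light interval has length at most $W$, so its length can be written in $O(\lambda)$ bits. If the cost equals $e-s$, write the bits themselves. Otherwise take the largest minimizing $p$ and write $s-p$. Then write the rank of $u[p,e)$ among the frequent strings of that length that extend $u[p,s)$. Here strings are sorted by decreasing count, with ties broken lexicographically. The counts of these extensions sum to at most $\mathrm{occ}(u[p,s))$. Hence the rank is at most $\mathrm{occ}(u[p,s))/\mathrm{occ}(u[p,e))$.

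(b) Keep the same $p$. Increasing $s$ cannot increase the numerator, and decreasing $e$ cannot decrease the denominator. This proves the first statement. If one light node with a heavy parent were a descendant of another, that heavy parent would lie inside a light interval, which is impossible.

(c) The function $\Phi(i)=\log\mathrm{occ}(u[p,i))$ is nonincreasing and nonnegative on $[p,f]$, and $\Phi(p)=\log(n+1)$. An interval $[s,e)$ costs at most $\Phi(s)-\Phi(e)$, and these differences telescope. ∎

**Definition 3.4 (Records).** The *key* at position $s$ of $u$ is the shortest suffix of $u[1,s)$ that is not frequent, provided that it exists and has length at most $W$. Consider a heavy node of length at most $W$ whose first position has a key. Its *record* is the pair (key, name). Let $R(u)$ be the set of records of $u$.

A key occurs fewer than $\theta$ times in $x$, and no frequent string contains a key. The second fact has the following consequence.

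> (∗) If a node has a key at its first position, then the costs and codes of the node and of its children depend only on that key and the node's name.

Let $\phi$ hash keys to a set of size $2^{\lceil L\rceil}G$, and let $\psi$ hash names to a set of size $G$. The *slot* of a record is $(\phi(\text{key}),\psi(\text{name}))$. There are at most $2nW^{10}$ slots.

**Definition 3.5 (Values).** The *entry* of a node of length at most $W$ is a flag, followed by $\psi(\text{name})$ if the node is heavy and by its code if it is light. The *value* of a record gives the type of its node and the number of children. It then lists the entries of all children for a block node, and the entry of the first child for a run node. The value is padded to a whole number of $\sigma$-bit symbols. That number is the *size* of the record.

By (∗), the value depends only on the record. Since $\lambda=O(\sigma)$, Lemma 3.3(a) gives
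$$\sigma\cdot\text{size}\ \le\ \sum_{\text{listed light children}}\text{cost}+O(\sigma)\ =\ O(w).\tag{3}$$

The next lemma is the heart of the protocol.

**Lemma 3.6.** Let $|u|,|v|\le n^2$ and $Z(u\mid v)\le r$. Then $R(u)\setminus R(v)$ has $O(hr/w)$ records, and their total size is at most
$$\frac{Z(u\mid v)+O(\varepsilon r)}{\sigma}.$$

*Proof.* Fix an optimal parse of $u$. For each record in $R(u)\setminus R(v)$, choose one node of $u$ with that record. Charge it to the phrase that contains the node's first position.

*Copies.* Consider a copy $u[p,q)$, and let $u[p,f)$ be its longest frequent prefix. Suppose a node starts at $s>f$ and is one of the common nodes of Lemma 2.3. Then $u[p,s)$ is not frequent, so the key at $s$ lies inside the copy. The corresponding node of $v$ has the same key and name, and it is heavy by (∗). Its record therefore lies in $R(v)$, and the node is not charged.

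The charged nodes are thus of three kinds:

1. the $O(h\log^*n)$ exceptions of Lemma 2.3;
2. nodes containing position $f$, at most one per level;
3. heavy nodes inside $[p,f)$.

By (3), the first two kinds contribute $O(hw\log^*n)$ bits in total. By Lemma 3.3(c), each level has at most $\log(n+1)/w$ nodes of the third kind. Their light children, over all levels together, are disjoint by Lemma 3.3(b). So these children have total cost at most $\log(n+1)$.

The copy is therefore charged $O(hL/w)$ records. By (2) and (3), their values occupy at most
$$\log(n+1)+O(\sigma hL/w+hw\log^*n)=L+O(\varepsilon L)\text{ bits}.$$

*Literals.* Consider a literal of length $m$. At most $h$ charged nodes extend beyond it. A heavy node is longer than $w$, so at most $hm/w$ charged nodes lie inside it. Their light children are disjoint and have total cost at most $m$. The values occupy at most $m+O(\varepsilon m+hw)$ bits.

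Summing over the $O(r/L)$ phrases proves both claims. ∎

### 3.2 The protocol

A record of $R(x)$ *collides* if another record of $R(x)$ has the same slot. A node of $x$ collides if its record does.

**Lemma 3.7.** In polynomial time, Alice can find $\phi,\psi$ for which $O(h^2n/W^2)$ nodes of $x$ collide.

*Proof.* Fix a record. At most $h\theta$ other records have the same key, and each shares its slot with probability at most $2/G$. At most $hn$ records have a different key, and each shares its slot with probability at most $2/(nG)$. So each of the at most $hn$ nodes with a record collides with probability $O(h/W^2)$. Alice tries all seeds and takes the best. ∎

**Lemma 3.8.** Alice can compute an *outline* of $O(\varepsilon r)$ bits with the following property. Given the outline, $\mathcal F$, $\phi$, $\psi$, and the values of the noncolliding records of $x$ indexed by their slots, one can compute $x$ in polynomial time.

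*Proof.* Let $X$ be the union of the following intervals:

- the interval $[1,W]$;
- each interval $[s-W,s]$ with $W<s\le n$ for which $x[s-W,s)$ is frequent;
- the intervals of the colliding nodes.

Every position outside $X$ has a key.

The intervals of the second kind have a subfamily with the same union that covers no point three times. This subfamily has at most $2n/W$ members. Each is described by its position, an index into $\mathcal F$ and one more bit. We write out the other intervals in full. Thus $X$ and the bits of $x$ on $X$ take $\mathrm{poly}(L)(n/W+W)$ bits. Also, $X$ has $O(n/W)$ *boundaries*, meaning pairs of adjacent positions of which exactly one is in $X$.

Call a node *good* if it avoids $X$ and has length at most $W$. Descendants of good nodes are good, and every good heavy node has a noncolliding record. The maximal good nodes partition the complement of $X$. Combine consecutive maximal good children of the same run node into a *group*. Every other maximal good node forms a group by itself.

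We claim that there are $O(hn/W)$ groups. At most $n/W$ of them are on the top level. For any other group, the parent is longer than $W$ or contains a boundary, and there are $O(hn/W)$ such parents. A block node contributes at most six groups. A run node contributes at most one more group than the number of boundaries it contains. Each boundary lies in at most one node per level, so the claim follows.

The outline gives $X$ and the bits on $X$. For each group it gives the position, the number of nodes, and the entry of the first node. Each group takes $O(L)$ bits, so the total is $O(\varepsilon r)$ by (1).

Now rebuild $x$ from left to right. The bits on $X$ are known. To expand the entry of a good light node, decode it by Lemma 3.3(a). To expand the entry of a good heavy node, compute its key from the prefix already rebuilt. The key and the entry give its slot, and hence its value. Expand the entries in that value recursively, from left to right. For a run node or a group, expand the first member and repeat the result as often as specified. ∎

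**Construction 3.9.** Let $C$ be a large constant.

*Alice, on input $x$:*

1. Compute $\mathcal F$ and $R(x)$. Choose $\phi,\psi$ by Lemma 3.7, and compute the outline.
2. Form the vector $a$ indexed by slots. At the slot of a noncolliding record it holds the size of that record, and elsewhere it holds $0$. Each size fits in one symbol.
3. Form the array $T$ by concatenating the values of the noncolliding records in the order of their slots.
4. Let the *header* $H$ consist of $\mathcal F$, the seeds of $\phi$ and $\psi$, the outline, and the check symbols of $a$ for tolerance $\lceil Chr/w\rceil$.
5. Send $H$ and the check symbols of $T$ for tolerance $\lceil(1+C\varepsilon)r/\sigma\rceil$.

*Bob, on input $y$ and the sketch:*

1. Compute $R(y)$, with its slots and values.
2. Form $a'$ by placing in each slot the size of some record of $R(y)$ with that slot, or $0$ if there is none. Decode $a$, using $a'$ and the check symbols as votes.
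3. The vector $a$ determines which coordinates of $T$ belong to each slot. Each record of $R(y)$ whose size equals the entry of $a$ at its slot votes for its value on those coordinates.
4. Decode $T$ from these votes and the check symbols. Recover $x$ by Lemma 3.8.

### 3.3 Analysis

**Lemma 3.10.** The header has $O(\varepsilon r)$ bits, and $x$ can be computed from $H$ and $T$ once $a$ is known. If $\Delta(x,y)\le r$, then from $H$ and $y$ alone Bob computes $a$, and he obtains votes for $T$ of defect at most
$$\frac{\Delta(x,y)+O(\varepsilon r)}{\sigma}.$$

*Proof.* The check symbols of $a$ take $O(\sigma hr/w+\sigma n/W)=O(\varepsilon r)$ bits. The other parts of $H$ were bounded above. Recovery of $x$ is Lemma 3.8.

The vectors $a$ and $a'$ can differ only at the slot of a colliding record or of a record in $R(x)\triangle R(y)$. By Lemmas 3.6 and 3.7 there are $O(hr/w)$ such slots. So Bob decodes $a$.

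A coordinate of $T$ is missing only if it belongs to a record in $R(x)\setminus R(y)$. A record in $R(x)\cap R(y)$ votes correctly if it does not collide. If it collides, its slot holds $0$ and it does not vote. Wrong votes therefore come only from $R(y)\setminus R(x)$. Applying Lemma 3.6 in both directions bounds the defect. ∎

*Proof of Theorem 1.1.* By Lemmas 3.10 and 2.2, Bob recovers $T$ and then $x$. The sketch has length
$$|H|+\sigma\big(\lceil(1+C\varepsilon)r/\sigma\rceil+\lceil n/W\rceil\big)=(1+O(\varepsilon))r.$$
All steps take deterministic polynomial time. ∎

## 4 Binary codes for block edit errors

### 4.1 Encoding and decoding algorithms

Put
$$\delta=L^{-1/50},\qquad \kappa=\lceil1/\delta\rceil,\qquad b=\lceil L^{1/4}\rceil,\qquad d=\lceil(1+C'\delta)r/\sigma\rceil,$$
where $C'$ is a large constant. Note that $\varepsilon=o(\delta^2)$.

Let $M_0=\lceil(1+\delta)(d+\lceil n/W\rceil)/\kappa\rceil$. Choose $\nu$ with $L^3\le M_0/2^\nu<2L^3$, and put
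$$U=\lceil M_0/2^\nu\rceil,\qquad M=U2^\nu,\qquad D=\lceil\nu/(\kappa\sigma)\rceil.$$
Then $\kappa\sigma\le\nu\le L$ and $M\kappa\sigma=(1+O(\delta))r$. We store the redundancy in $M$ *cells*, indexed by pairs $(u,j)\in\{0,1\}^\nu\times\{1,\dots,U\}$.

A *frame* carries a tag in $\{0,\dots,U\}$, a *payload* of $\kappa\sigma$ bits, and one *side symbol* of $\sigma$ bits. It begins with $0^b1$. The data follows, with a $1$ inserted after every $b-1$ data bits and at the end. Its length is
$$\ell=(1+O(\delta))\kappa\sigma=O(\delta L).$$
A frame contains $0^b$ only at its start, and it ends in $1$. Hence two frames cannot overlap in any string.

**Algorithm 4.1 (Encoding).** The input is a message $x\in\{0,1\}^n$.

1. Find $\mu\in\{0,1\}^b$ such that $x\oplus\mu\mu\mu\cdots$ contains $0^b$ at most $n/2^b$ times. Flip the first bit of each occurrence, and call the result $z$. It does not contain $0^b$.

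2. Compute the header $H$ and the array $T$ of $z$ by Construction 3.9, with parameter $2r$. Compute the check symbols of $T$ for tolerance $d$. Pad them and distribute them over the cells, $\kappa$ per cell.

3. XOR the content of each cell with a mask from a pairwise independent family, obtaining a payload $P(u,j)$. View cell $(u,j)$ as an edge from $u$ to the last $\nu$ bits of $u\circ P(u,j)$. Choose the mask so that the edges split into at most $2^{\nu+1}\sqrt U$ trails.

4. Let $S$ consist of $H$, $\mu$, the flipped positions and the seed of the mask, padded to a fixed length. Encode $S$ by Lemma 2.2 with tolerance $\lceil d/\kappa\rceil$. Pad the result to $M$ symbols, and use these as the side symbols of the cells.

5. Write out each trail. Begin with $D$ frames of tag $0$ whose concatenated payloads end in the trail's first vertex. Then, for each edge $(u,j)$ in order, write a frame with tag $j$, payload $P(u,j)$ and the side symbol of that cell. Concatenate all trails, and pad to a fixed length with frames of tag $0$. Call the result $p$.

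6. Output $c=z\circ1\circ p$.

**Algorithm 4.2 (Decoding).** The input is a string $c'$.

1. Find all frames in $c'$. Let $y$ be the string left after deleting them.

2. Consider every $D+1$ adjacent frames of which the last has a tag $j\ne0$. Let $u$ be the last $\nu$ bits of the concatenated payloads of the first $D$ frames. The last frame votes for its payload and side symbol in cell $(u,j)$.

3. Decode $S$ from the votes for the side symbols, and remove the mask from the votes for the payloads.

4. Obtain votes for $T$ from $H$ and $y$, as in Construction 3.9. Decode $T$ from these together with the votes for its check symbols. Recover $z$, and then $x$.

### 4.2 Analysis

**Lemma 4.3.** Algorithm 4.1 runs in polynomial time, and $|p|=(1+O(\delta))r$.

*Proof.* For uniform $\mu$, every window of length $b$ in step 1 is uniform. So a suitable $\mu$ exists.

In step 3, each vertex has out-degree $U$. It can be entered only from $2^{\kappa\sigma}$ vertices, and each of their edges enters it with probability $2^{-\kappa\sigma}$. These events are pairwise independent. So the in-degree has mean $U$ and variance at most $U$. Hence some seed gives
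$$\sum_u|\mathrm{in}(u)-\mathrm{out}(u)|\le2^\nu\sqrt U.$$
Add at most this many dummy edges to balance the graph, take an Euler tour of each component, and delete the dummy edges. This leaves at most $2^\nu\sqrt U+2^\nu$ trails.

In step 4, $|S|=O(\varepsilon r)$ by Lemma 3.10, by (1), and because $2^b\ge W$. On the other hand,
$$M-\lceil d/\kappa\rceil=\Omega(\delta^2r/\sigma).$$
Since $\varepsilon=o(\delta^2)$, the encoding of $S$ fits into $M$ symbols.

Finally, at most $2DM/\sqrt U=O(\delta M)$ frames have tag $0$. So $|p|=(1+O(\delta))M\ell=(1+O(\delta))r$. ∎

The only frames in $c$ are those written in step 5. Each of them with a nonzero tag votes correctly whenever it appears together with its $D$ predecessors.

**Lemma 4.4.** Suppose $\Delta(c,c')\le r$. Let $A$ be the number of cells with no correct vote, and let $B$ be the number of wrong votes for cells. Then
$$\Delta(z,y)+\ell(A+B)\le(1+O(\delta))r,$$
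where the implied constant does not depend on $C'$.

*Proof.* The two optimal parses have $O(r/L)$ phrases. So we may lose $O(\delta L)$ per phrase. Note that $\ell=O(\delta L)$ and $D\ell\le L+O(\delta L)$.

First take the parse of $c$ relative to $c'$. Split phrases at the separating $1$, at an extra cost of $O(L)$. We bound the contribution of each phrase to $Z(z\mid y)+\ell A$.

- A literal inside $z$ contributes its length.
- A copy inside $z$ occurs in $c'$ and contains no whole frame. Deleting frames removes at most $\ell$ bits from each end of this occurrence. It contributes at most $L+2\ell$.
- A literal of length $m$ inside $p$ meets at most $m/\ell+2$ frames. It contributes at most $m+2\ell$.
- For a copy inside $p$, all but $D+2$ of the frames that meet it appear in $c'$ with their $D$ predecessors. It contributes at most $(D+2)\ell$.

Hence $Z(z\mid y)+\ell A\le Z(c\mid c')+O(\delta r)$.

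Now take the parse of $c'$ relative to $c$, and fix a source in $c$ for each copy. Charge a wrong vote to the phrase in which the voting frame starts. At most one frame starts in a phrase and extends beyond it. We bound the contribution of each phrase to $Z(y\mid z)+\ell B$.

- In a literal of length $m$, each bit either stays in $y$ or belongs to a frame. The literal contributes at most $m+\ell$.
- A copy whose source starts in $p$ leaves at most $2\ell$ bits in $y$. Of the frames it contains, only the first $D$ can vote wrongly. It contributes at most $(D+3)\ell$.
- A copy whose source starts in $z\circ1$ leaves in $y$ a substring of $z$ and at most $\ell+1$ further bits. Every frame of nonzero tag that it contains has its $D$ predecessors in the copy, and so votes correctly. The copy contributes at most $L+O(\ell)$.

Hence $Z(y\mid z)+\ell B\le Z(c'\mid c)+O(\delta r)$. Adding the two bounds proves the lemma. ∎

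*Proof of Theorem 1.2.* Lemma 4.3 gives the codeword length.

Since $\ell\ge\kappa\sigma$, Lemma 4.4 gives $A+B\le d/\kappa$ when $C'$ is large. So the decoder recovers $S$. Lemma 4.4 also gives $\Delta(z,y)\le2r$, so Lemma 3.10 applies.

The votes for $T$ and for its check symbols have total defect at most
$$\frac{\Delta(z,y)+O(\varepsilon r)}{\sigma}+\kappa(A+B)\le\frac{(1+O(\delta))r}{\sigma}\le d.$$
The decoder therefore recovers $T$, and then $z$. It undoes the flips and the XOR with $\mu\mu\mu\cdots$ to obtain $x$. ∎

## Appendix A

**Theorem A.1.** Let $k\ge1$ and $2k\log k+t\le n$. Every code $\mathcal C\subseteq\{0,1\}^n$ that corrects $(k,t)$ rearrangements satisfies
$$n-\log|\mathcal C|\ge2k\log k+t-O(k).$$
The same bound holds for the sketch size of deterministic document exchange. Both statements also hold for $(k,t)$ block edit errors.

*Proof.* If $k\le3$, deleting the last $t$ bits proves the bound for codes. Otherwise let $m=k-2$ and $s=\lfloor\log m\rfloor$. Write each codeword as $c=c_1c_2c_3c_4$, where $c_1$ and $c_2$ each consist of $m$ blocks of length $s$, and $|c_4|=t$.

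The *type* of $c$ consists of the multiset of blocks of $c_1$, the multiset of blocks of $c_2$, and the string $c_3$. As $2^s\le m$, each multiset has at most $4^m$ possibilities. So there are at most $2^{\,n-2ms-t+4m}$ types.

Suppose two codewords $c$ and $c'$ have the same type, and put $y=c_1c_2'c_3$. We obtain $y$ from $c$ by permuting the blocks of $c_2$ and deleting $c_4$. We obtain it from $c'$ by permuting the blocks of $c_1'$ and deleting $c_4'$. Each of these transformations uses at most $k+1$ blocks. Each can also be carried out by at most $m$ transpositions and one deletion. Thus $c=c'$ in either model, and
$$n-\log|\mathcal C|\ge2m(s-2)+t.$$

In a deterministic protocol, the strings with a given sketch form a code. The bound on the sketch size follows. ∎

*Proof of Corollaries 1.3 and 1.4.* The upper bounds follow from Lemma 2.1 and Theorems 1.1 and 1.2. If $r>n$ in document exchange, Alice simply sends $x$.

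For the lower bounds, put $r=2k\log n+t$. If $k\le r/L^2$, then $t=(1-o(1))r$ and $k=o(r)$. Otherwise $\log k=(1-o(1))\log n$, and again $k=o(r)$. In both cases Theorem A.1 gives $(1-o(1))r$.

For the statement about rates, apply Theorem 1.2 with message length $(1-2\alpha-\beta-o(1))n$, and apply Theorem A.1 with block length $n$. ∎
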